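\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title[A short proof of cut-off on $O_N^+$]{A short proof of the cut-off for random rotations on free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\newcommand{\D}{\Delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\begin{abstract}
We give a short proof of Freslon's theorem that the uniform plane Kac walk on $O_{N}^{+}$ has a cut-off at $N\ln(N)/2(1-\cos(\theta))$ steps. The upper and the lower bound both come from one inequality between characters, which is read off the zeros of the Chebyshev polynomials. We recover the original upper bound for all angles as soon as $N\geqslant 6$, and the lower bound with a better constant. The argument also covers mixtures of rotations with no condition on the support.
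\end{abstract}

\maketitle

\section{Introduction}

A family of random walks has a \emph{cut-off} when its distance to equilibrium falls from almost $1$ to almost $0$ in a time which is negligible compared to the mixing time. The phenomenon was discovered by P. Diaconis and M. Shahshahani \cite{DS} for random transpositions. On $SO(N)$, a basic example is the \emph{uniform plane Kac walk}, each step of which is a rotation of angle $\theta$ in a random plane. With $\tau = 2(1-\cos(\theta))$, its cut-off occurs at $N\ln(N)/\tau$ steps, by the work of J. Rosenthal \cite{Ros} and of B. Hough and Y. Jiang \cite{HJ}. Following the study of finite quantum groups by J.P. McCarthy \cite{McC}, A. Freslon proved in \cite[Thm 3.12 and Prop 3.15]{Fre} that the corresponding walk on the free orthogonal quantum group $O_{N}^{+}$ has a cut-off at the same time.

The difficulty in that theorem is to control the ratios $P_{n}(N-\tau)/P_{n}(N)$ of Chebyshev polynomials. They are raised to a power of order $N\ln(N)$, so that almost nothing may be lost. In \cite{Fre}, the numerator and the denominator are estimated separately, in terms of the smaller root $q(t)$ of $X^{2}-tX+1$. The loss is then compensated by the inequality
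\begin{equation*}
Nq(N-\tau)\left(1-q(N-\tau)^{2}\right)\geqslant e^{\tau/N}.
\end{equation*}
Its proof \cite[Lem 3.9 and 3.10]{Fre} goes through power series expansions and requires $N\geqslant \tau + C(\tau)$, for a function $C$ which blows up at $0$. The sequel \cite{Fre2} relies on the same inequality.

We will avoid these estimates altogether. Because the zeros of $P_{n}$ are symmetric about the origin, $P_{n}(x)/x^{n}$ is non-decreasing for $x\geqslant 2$. It follows at once that the state $\psi$ of the walk satisfies, at any time,
\begin{equation*}
0 < \psi(\chi_{n})\leqslant \psi(\chi_{1})^{n}
\end{equation*}
for all the irreducible characters $\chi_{n}$. Summing the squares of these inequalities gives the upper bound, and the case $n = 2$ is the variance estimate needed for the lower bound.

The monotonicity that we use has close precedents. M. Brannan proved in \cite[Prop 4.4]{Bra} a bound of the form $P_{n}(t)/P_{n}(N)\leqslant K(t/N)^{n}$, with a constant $K>1$ which cannot be afforded here. U. Franz, G. Hong, F. Lemeux, M. Ulrich and H. Zhang deduced from the zeros of $P_{n}$ that $P_{n}'(N)/P_{n}(N)\geqslant n/N$ \cite[Lem 1.7]{FHLUZ}, and our Lemma \ref{lem:monotone} is the integrated form of this inequality. A. Freslon, L. Teyssier and S. Wang \cite{FTW} used the latter to reduce the upper bound for Brownian motion on $O_{N}^{+}$ to a geometric series. J. Delhaye \cite{Del} did the same on quantum reflection groups, combining it with $P_{n}(x)\leqslant x^{n}$ as we do. Our contribution is the observation that this estimate also settles the discrete walk, with the exact constants of \cite{Fre}. The general scheme, namely an $L^{2}$ bound on one side and Chebyshev's inequality for the trace on the other, is the classical one used in \cite{Ros} and \cite{Fre}.

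The text is organized as follows. Section \ref{sec:preliminaries} fixes notations and includes a proof of the upper bound lemma. The cut-off is proven in Section \ref{sec:orthogonal}, where the upper bound is Theorem \ref{thm:upper} and the lower bound is Proposition \ref{prop:lower}. The only external inputs are the orthogonality relations, the representation theory of $O_{N}^{+}$ and the definition of the walk. The remaining pages, which are not needed for the main result, apply the same argument to mixtures of rotations (Subsection \ref{subsec:mixed}) and to quantum transpositions (Section \ref{sec:further}).

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Compact quantum groups}

We refer to \cite{Tim} for the general theory. Let $\G$ be a compact quantum group with Hopf $*$-algebra $\O(\G)$, coproduct $\D$ and Haar state $h$, which we assume to be a trace. For $\alpha\in\Irr(\G)$, let $u^{\alpha}$ be the corresponding irreducible unitary representation, $d_{\alpha}$ its dimension and $\chi_{\alpha} = \sum_{i}u^{\alpha}_{ii}$ its character. The trivial representation is denoted by $\varepsilon$. By \cite{Wor}, the coefficients $u^{\alpha}_{ij}$ form a basis of $\O(\G)$, and for the inner product $\langle x, y\rangle = h(y^{*}x)$ we have
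\begin{equation}\label{eq:orthogonality}
\langle u^{\alpha}_{ij}, u^{\beta}_{kl}\rangle = \frac{\delta_{\alpha\beta}\delta_{ik}\delta_{jl}}{d_{\alpha}}.
\end{equation}
In particular, the characters are orthonormal.

We write $L^{2}(\G)$ for the Hilbert space completion of $\O(\G)$, $L^{\infty}(\G)$ for the von Neumann algebra generated by left multiplications on it, and $C(\G)$ for the enveloping C*-algebra of $\O(\G)$. States on $\O(\G)$ extend uniquely to $C(\G)$.

\subsection{Random walks and central states}

The random walk driven by a state $\varphi$ is the sequence of its powers $\varphi^{\ast k}$ for the convolution product $\varphi\ast\psi = (\varphi\otimes\psi)\circ\D$. A state is \emph{central} if $\varphi(u^{\alpha}_{ij}) = \delta_{ij}\varphi(\chi_{\alpha})/d_{\alpha}$ for all $\alpha$, $i$ and $j$. Since $\D(u^{\alpha}_{ij}) = \sum_{l}u^{\alpha}_{il}\otimes u^{\alpha}_{lj}$, the convolution of two central states is central and
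\begin{equation}\label{eq:convolution}
\frac{(\varphi\ast\psi)(\chi_{\alpha})}{d_{\alpha}} = \frac{\varphi(\chi_{\alpha})}{d_{\alpha}}\,\frac{\psi(\chi_{\alpha})}{d_{\alpha}}.
\end{equation}

\begin{de}\label{de:tv}
For states $\varphi$ and $\psi$ on $\O(\G)$, we set $\|\varphi-\psi\|_{TV} = \frac{1}{2}\|\varphi-\psi\|_{C(\G)^{*}}$.
\end{de}

This is the total variation distance of \cite[Sec 2.2]{FTW}. When both states extend normally to $L^{\infty}(\G)$, it equals the supremum of $\vert\varphi(p)-\psi(p)\vert$ over the projections $p\in L^{\infty}(\G)$, which is the definition in \cite{Fre}. Indeed, by Kaplansky's density theorem the norm can be computed on the self-adjoint contractions of $L^{\infty}(\G)$, and these form the closed convex hull of the elements $2p-1$.

A self-adjoint element $x\in\O(\G)$ has a distribution $\nu_{\varphi}$ under each state $\varphi$, obtained by restricting $\varphi$ to the commutative C*-algebra generated by $1$ and $x$. Restriction does not increase norms, so that for any Borel set $B\subset\mathbb{R}$,
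\begin{equation}\label{eq:restriction}
\|\varphi-\psi\|_{TV}\geqslant \vert\nu_{\varphi}(B)-\nu_{\psi}(B)\vert.
\end{equation}
In the other direction we have the upper bound lemma of \cite{DS}, extended to quantum groups in \cite{McC} and \cite{Fre}. Here is a direct proof for central states.

\begin{lem}[Upper bound lemma]\label{lem:ubl}
Let $\psi$ be a central state such that $A = \sum_{\alpha\neq\varepsilon}\vert\psi(\chi_{\alpha})\vert^{2}$ is finite. Then $\psi$ extends normally to $L^{\infty}(\G)$ and $\|\psi-h\|_{TV}\leqslant \sqrt{A}/2$.
\end{lem}

\begin{proof}
The vector $f = \sum_{\alpha\neq\varepsilon}\overline{\psi(\chi_{\alpha})}\chi_{\alpha}\in L^{2}(\G)$ has norm $\sqrt{A}$. By \eqref{eq:orthogonality}, the equality $\psi(x)-h(x) = \langle x, f\rangle$ holds for $x = u^{\alpha}_{ij}$, hence for all $x\in\O(\G)$. Its right-hand side defines a normal form on $L^{\infty}(\G)$, and $\vert\langle x, f\rangle\vert\leqslant \sqrt{A}\,h(x^{*}x)^{1/2}\leqslant\sqrt{A}\,\|x\|_{C(\G)}$.
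\end{proof}

\section{Free orthogonal quantum groups}\label{sec:orthogonal}

For $N\geqslant 2$, the algebra $\O(O_{N}^{+})$, introduced in \cite{Wan}, is the universal $*$-algebra generated by the entries of an $N\times N$ unitary matrix $u$ with self-adjoint entries. The coproduct is the one making $u$ a representation, and the Haar state is a trace. Let $P_{n}$ be the monic polynomials defined by $P_{0} = 1$, $P_{1} = X$ and $XP_{n} = P_{n+1}+P_{n-1}$. Equivalently,
\begin{equation}\label{eq:sine}
P_{n}(2\cos(a)) = \frac{\sin((n+1)a)}{\sin(a)}.
\end{equation}
The facts that we need about $O_{N}^{+}$ come from \cite{Ban1} and \cite[Prop 1]{Ban2}.

\begin{thm}[Banica]\label{thm:banica}
The irreducible representations of $O_{N}^{+}$ are indexed by the integers $n\geqslant 0$, with $u^{1} = u$, $\chi_{n} = P_{n}(\chi_{1})$ and $d_{n} = P_{n}(N)$. Under $h$, the character $\chi_{1}$ has the semicircle distribution on $[-2, 2]$.
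\end{thm}

From now on, $\nu_{\psi}$ denotes the distribution of $\chi_{1}$ under $\psi$.

\subsection{Pure state random walks}

For each $t\in[-N, N]$ there is a central state $\varphi_{t}$ such that $\varphi_{t}(\chi_{n}) = P_{n}(t)$ for all $n$ (see \cite[Thm 3.7 and Lem 4.2]{Bra} or \cite[Sec 3.1]{Fre}). The next lemma is the only estimate on $P_{n}$ in this paper.

\begin{lem}\label{lem:monotone}
On $[2, +\infty)$, the function $x\mapsto P_{n}(x)/x^{n}$ is non-decreasing and takes its values in $(0, 1]$.
\end{lem}

\begin{proof}
By \eqref{eq:sine}, the zeros of $P_{n}$ are the numbers $x_{j} = 2\cos(j\pi/(n+1))\in(-2, 2)$ for $1\leqslant j\leqslant n$. Grouping $x_{j}$ with $x_{n+1-j} = -x_{j}$ gives
\begin{equation*}
\frac{P_{n}(x)}{x^{n}} = \prod_{1\leqslant j\leqslant n/2}\left(1-\frac{x_{j}^{2}}{x^{2}}\right),
\end{equation*}
and each factor has the stated properties.
\end{proof}

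As a consequence, the distance to the Haar state is governed by the mean of $\chi_{1}$ alone. We allow the steps to be different, since this does not change the proof.

\begin{prop}\label{prop:main}
Let $t_{1}, \dots, t_{k}\in[2, N]$, let $\psi = \varphi_{t_{1}}\ast\cdots\ast\varphi_{t_{k}}$ and set $m = \psi(\chi_{1}) = N\prod_{i=1}^{k}(t_{i}/N)$.
\begin{enumerate}
\item If $m<1$, then $\psi$ extends normally to $L^{\infty}(O_{N}^{+})$ and $\|\psi-h\|_{TV}\leqslant \dfrac{m}{2\sqrt{1-m^{2}}}$.
\item If $m>2$, then $1-\|\psi-h\|_{TV}\leqslant\nu_{\psi}([-2, 2])\leqslant \dfrac{1}{(m-2)^{2}}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:convolution} and Lemma \ref{lem:monotone},
\begin{equation}\label{eq:key}
0 < \psi(\chi_{n}) = P_{n}(N)\prod_{i=1}^{k}\frac{P_{n}(t_{i})}{P_{n}(N)}\leqslant N^{n}\prod_{i=1}^{k}\left(\frac{t_{i}}{N}\right)^{n} = m^{n}.
\end{equation}
If $m<1$, Lemma \ref{lem:ubl} therefore applies with $A\leqslant\sum_{n\geqslant 1}m^{2n} = m^{2}/(1-m^{2})$, which is (1).

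Because $\chi_{1}^{2} = 1+\chi_{2}$, the variance of $\nu_{\psi}$ is $1+\psi(\chi_{2})-m^{2}$, and this is at most $1$ by \eqref{eq:key}. If $m>2$, Chebyshev's inequality then gives $\nu_{\psi}([-2, 2])\leqslant (m-2)^{-2}$. The other inequality in (2) is \eqref{eq:restriction}, since $\nu_{h}([-2, 2]) = 1$.
\end{proof}

\subsection{The quantum uniform plane Kac walk}

Fix $0<\theta\leqslant\pi$ and set $\tau = 2(1-\cos(\theta))\in(0, 4]$. A plane rotation $R_{\theta}\in SO(N)$ of angle $\theta$ has trace $N-\tau$, so that $\chi_{n}$ takes the value $P_{n}(N-\tau)$ at $R_{\theta}$. The uniform measure on its quantum conjugacy class is the central state with the same values on characters, that is to say $\varphi_{R_{\theta}} = \varphi_{N-\tau}$. This is the state driving the walk of \cite[Sec 3.2]{Fre}. After $k$ steps, the mean of $\chi_{1}$ is
\begin{equation*}
m = N\left(1-\frac{\tau}{N}\right)^{k},
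\end{equation*}
and it only remains to compare this number with $s = Ne^{-k\tau/N}$.

\subsubsection{Upper bound}

\begin{thm}\label{thm:upper}
Let $N\geqslant\tau+2$ and $c\geqslant c_{0}>0$. For any integer $k\geqslant N\ln(N)/\tau+cN$, the state $\varphi_{R_{\theta}}^{\ast k}$ extends normally to $L^{\infty}(O_{N}^{+})$ and
\begin{equation*}
\|\varphi_{R_{\theta}}^{\ast k}-h\|_{TV}\leqslant\frac{e^{-c\tau}}{2\sqrt{1-e^{-2c_{0}\tau}}} = \frac{e^{-2c(1-\cos(\theta))}}{2\sqrt{1-e^{-4c_{0}(1-\cos(\theta))}}}.
\end{equation*}
\end{thm}

\begin{proof}
We have $m\leqslant s\leqslant e^{-c\tau}\leqslant e^{-c_{0}\tau}<1$, and Proposition \ref{prop:main}(1) applies.
\end{proof}

\begin{rem}
This is the bound of \cite[Thm 3.12]{Fre}, where it is assumed that $N\geqslant\tau+C(\tau)$ with $C(\tau) = 2(2+\sqrt{2+9\tau^{2}})/(\tau\sqrt{5})$. Since $C(\tau)>6/\sqrt{5}>2$, our hypothesis is weaker. It holds for every angle when $N\geqslant 6$.
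\end{rem}

\subsubsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $N\geqslant 2$ and $c>0$. For any integer $0\leqslant k\leqslant N\ln(N)/\tau-cN$,
\begin{equation*}
\|\varphi_{R_{\theta}}^{\ast k}-h\|_{TV}\geqslant 1-25e^{-2c\tau}.
\end{equation*}
\end{prop}

\begin{proof}
Since $s\geqslant e^{c\tau}$, it is enough to bound the distance below by $1-25/s^{2}$, and we may assume that $s>5$. As $N\geqslant s$, this forces $N\geqslant 6\geqslant\tau+2$. Set $x = \tau/N$. From $(1-x)e^{x}\geqslant 1-x^{2}$ and Bernoulli's inequality we get
\begin{equation*}
m\geqslant s(1-x^{2})^{k}\geqslant s-skx^{2} = s-\tau\,kxe^{-kx}\geqslant s-\frac{\tau}{e}\geqslant s-2.
\end{equation*}
Thus $m-2\geqslant s-4\geqslant s/5$, and Proposition \ref{prop:main}(2) applies.
\end{proof}

Theorem \ref{thm:upper} and Proposition \ref{prop:lower} together show that the walk has a cut-off at $N\ln(N)/\tau$ steps, with a window of order at most $N$. This completes the proof of the main result.

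\begin{rem}
The same lower bound is stated in \cite[Prop 3.15]{Fre} with $200$ in place of $25$. It has to be understood in the sense of Definition \ref{de:tv}, as in \cite[Sec 3.1]{FTW}. Indeed, $\chi_{1}$ has norm $2$ in $L^{\infty}(O_{N}^{+})$, so that a state giving it a mean $m>2$ does not extend to that algebra.
\end{rem}

\subsection{Mixed rotations}\label{subsec:mixed}

Let now the angle be random. For a probability measure $\mu$ on $[0, 4]$ with mean $\eta>0$, set $\varphi_{\mu} = \int\varphi_{N-\tau}\,\dd\mu(\tau)$. A cut-off statement for this walk is given in \cite[Thm 3.17]{Fre} when the support of $\mu$ stays away from $0$, a restriction which is due to the function $C$. We can dispense with it. As in \cite{HJ} and \cite{Fre} we condition on the angles, but no concentration inequality is needed.

\begin{thm}
Let $N\geqslant 6$, $c>0$ and let $k\geqslant 0$ be an integer.
\begin{enumerate}
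\item If $k\geqslant N\ln(N)/\eta+cN$, then $\|\varphi_{\mu}^{\ast k}-h\|_{TV}\leqslant\frac{\sqrt{5}}{2}e^{-c\eta}$.
\item If $k\leqslant N\ln(N)/\eta-cN$, then $\|\varphi_{\mu}^{\ast k}-h\|_{TV}\geqslant 1-64e^{-2c\eta}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tau_{1}, \dots, \tau_{k}$ be independent with law $\mu$, and define $\psi$ and $m$ as in Proposition \ref{prop:main} with $t_{i} = N-\tau_{i}$. Then $\varphi_{\mu}^{\ast k} = \E[\psi]$. Whatever the value of $m$, we have
\begin{equation*}
\|\psi-h\|_{TV}\leqslant\frac{\sqrt{5}}{2}m \quad\text{and}\quad \nu_{\psi}([-2, 2])\leqslant\frac{9}{m^{2}}.
\end{equation*}
Indeed, these bounds follow from Proposition \ref{prop:main} for $m\leqslant 2/\sqrt{5}$ and $m\geqslant 3$ respectively, and otherwise their right-hand sides exceed $1$. Set $s = Ne^{-k\eta/N}$. Since $\E[m] = N(1-\eta/N)^{k}\leqslant s$, averaging the first bound proves (1).

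Averaging the second one and using \eqref{eq:restriction} gives $1-\|\varphi_{\mu}^{\ast k}-h\|_{TV}\leqslant 9\,\E[m^{-2}]$. To prove (2) we show that the left-hand side is at most $64/s^{2}$, and we may assume that $s>8$, hence $N>8$. By convexity, for $0\leqslant\tau\leqslant 4$,
\begin{equation*}
\left(1-\frac{\tau}{N}\right)^{-2}\leqslant 1+\frac{2(N-2)}{(N-4)^{2}}\tau\leqslant 1+\frac{2\tau}{N-6}.
\end{equation*}
By independence, and because $\ln(N/s)\leqslant(N-s)/s\leqslant(N-6)/8$, it follows that
\begin{equation*}
\E[m^{-2}]\leqslant\frac{e^{2k\eta/(N-6)}}{N^{2}} = \frac{1}{s^{2}}\left(\frac{N}{s}\right)^{12/(N-6)}\leqslant\frac{e^{3/2}}{s^{2}}.
\end{equation*}
As $9e^{3/2}<64$, the proof is complete.
\end{proof}

\section{A further example}\label{sec:further}

We end with the quantum permutation group $S_{N}^{+}$. By \cite{Ban3}, for $N\geqslant 4$ its irreducible characters are $\chi_{n} = Q_{n}(\sum_{i}u_{ii})$ for $n\geqslant 0$, where $Q_{n}(X^{2}) = P_{2n}(X)$, and $d_{n} = Q_{n}(N)$. A transposition has trace $N-2$, so that the uniform measure on its quantum conjugacy class is the central state $\varphi$ given by $\varphi(\chi_{n}) = Q_{n}(N-2)$. The upper bound for this walk is obtained in \cite[Thm 4.4]{Fre} for $N\geqslant 16$, through a second power series computation. It is another instance of Lemma \ref{lem:monotone}.

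\begin{prop}
Let $N\geqslant 6$ and $c>0$. For any integer $k\geqslant N\ln(N)/2+cN$,
\begin{equation*}
\|\varphi^{\ast k}-h\|_{TV}\leqslant\frac{e^{-2c}}{2\sqrt{1-e^{-4c}}}.
\end{equation*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:monotone}, the function $Q_{n}(y)/y^{n}$ is non-decreasing on $[4, +\infty)$ with values in $(0, 1]$. Hence $0<\varphi^{\ast k}(\chi_{n})\leqslant N^{n}(1-2/N)^{kn}\leqslant e^{-2cn}$, exactly as in \eqref{eq:key}, and we conclude by Lemma \ref{lem:ubl}.
\end{proof}

\end{document}
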